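\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PG}{\mathrm{PG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The nucleus of a mod $p$ generalized Korchm\'aros--Mazzocca arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cS$ be a point set of $\PG(2,q)$, $q=p^n$, each of whose points lies on one line meeting $\cS$ in $t$ mod $p$ points and on $q$ lines meeting it in $m$ mod $p$ points, where $t\not\equiv m$. Csajb\'ok and Weiner showed that the lines of the first kind are concurrent if $q>17$ and either $m\equiv0$ or $\cS$ meets every line.

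We prove concurrency for every $q$ and every $m\not\equiv1,2$, with no further hypothesis. For odd $p$ we also prove it for every $m$ as soon as $|\cS|\geq 2q-1$, and this bound is attained in characteristic $3$. In these cases we describe all such sets. Neither of the residues $1$ and $2$ can be dropped from the list of exceptions.
\end{abstract}

\bigskip

{\it MSC2020 subject classification:} 51E20, 51E21, 14G15

\section{Introduction}

Korchm\'aros and Mazzocca \cite{KM} studied sets of $q+t$ points meeting the lines of $\PG(2,q)$ in $0$, $2$ or $t$ points. By a theorem of G\'acs and Weiner \cite{GW}, for $t>2$ the $t$-secants of such a set have a common point. Csajb\'ok and Weiner \cite{CsW} extended the notion in two steps. A \emph{generalized KM-arc of type $(0,m,t)$} is a set of $q(m-1)+t$ points whose line intersections have size $0$, $m$ or $t$. In the second step only the residues of the intersection numbers are prescribed.

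In what follows $q=p^n$ with $p$ prime. An $i$-secant of a point set is a line containing exactly $i$ of its points, and an $i_p$-secant is a line containing $i$ mod $p$ of them. An $i_p$-secant is \emph{proper} if it is not a $0$-secant.

\begin{definition}[\cite{CsW}]
Let $0\leq m,t\leq p-1$. A non-empty proper subset $\cS$ of $\PG(2,q)$ is a \emph{mod $p$ generalized KM-arc of type $(0,m,t)_p$} if, of the $q+1$ lines through any point of $\cS$, one is a $t_p$-secant and the remaining $q$ are $m_p$-secants.
\end{definition}

The case $t=m$ is dealt with in \cite[Proposition 3.8]{CsW}, and we always assume $t\neq m$. We call the proper $t_p$-secants \emph{renitent lines}, and a point lying on all of them a \emph{nucleus}. The two main theorems of \cite{CsW} are the following.

\begin{result}[{\cite[Theorem 6.9]{CsW}}]\label{old}
Let $q>17$ and $t\neq m$. A mod $p$ generalized KM-arc of type $(0,m,t)_p$ in $\PG(2,q)$ has a nucleus if $m=0$ or if it has no $0$-secants.
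\end{result}

\begin{result}[{\cite[Theorem 6.10]{CsW}}]\label{oldexact}
Unless $p$ divides both $m$ and $t$, a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$ is a collinear set, a union of concurrent lines without their common point, an oval, a unital, or a maximal arc with at most one point deleted.
\end{result}

The hypotheses of Result \ref{old} guarantee that all non-renitent lines are $m_p$-secants, so that the stability theorem of Sz\H onyi and Weiner \cite{SzW} applies. Without them, it is known that the renitent lines through the points of $\cS$ on one fixed $m_p$-secant are concurrent \cite[Proposition 5.3]{CsW}. The later work of Csajb\'ok, Sziklai and Weiner \cite{CsSzW} allows several renitent lines per point, and again concerns the points of one fixed line. We obtain a global statement.

\medskip
\noindent
{\bf Theorem \ref{main}} \emph{Let $\cS$ be a mod $p$ generalized KM-arc of type $(0,m,t)_p$ in $\PG(2,q)$, $t\neq m$. If $\cS$ has no nucleus, then it has a $0$-secant and one of the following holds:
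\begin{enumerate}[\rm(1)]
\item $p$ is odd, $m\in\{1,2\}$ and $|\cS|\leq 2q-2$,
\item $p=2$, $m=1$ and $|\cS|\leq\max\{2q-2,\,3q-9\}$.
\end{enumerate}}
\medskip

Both values of $m$ occur, and the bound in (1) is attained whenever $p=3$, see Section \ref{examples}. We do not claim that the bound in (2) is sharp. Theorem \ref{main} contains Result \ref{old} and extends it to $q\leq17$. This also supplies, for these orders, the step in the proof of Result \ref{oldexact} that uses Result \ref{old}. Outside the exceptional range we get a modular counterpart of Result \ref{oldexact}, in which multisets with constant intersection number mod $p$ take the place of maximal arcs.

\medskip
\noindent
{\bf Theorem \ref{describe}} \emph{Let $\cS$ be a mod $p$ generalized KM-arc of type $(0,m,t)_p$ in $\PG(2,q)$, $t\neq m$. Assume that $m\notin\{1,2\}$, or that $\cS$ has no $0$-secants, or that $|\cS|$ exceeds the relevant bound of Theorem \ref{main}. Then there is a point $N\notin\cS$ such that $\cS$, together with $N$ taken with multiplicity $m-t$ mod $p$, meets every line in $m$ mod $p$ points.}
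\medskip

For odd $p$ and $m=2$ it follows that a nucleus exists \emph{if and only if} $|\cS|\geq 2q-1$. We also obtain a modular version of the theorem of G\'acs \cite{Gacs} on regular semiovals.

The proof uses no stability results. Its starting point is the power sum polynomial of $\cS$, a standard tool, see \cite{Sziklai,ASzW}. In Section \ref{powersum} we show that this polynomial is a power of an absolutely irreducible form. In Section \ref{curve} we show that for a large arc without a nucleus this form defines a Frobenius nonclassical curve, and we count points on the curve. These counts borrow ideas from St\"ohr and Voloch \cite{SV} and from Hefez and Voloch \cite{HV}, but B\'ezout's theorem is the only result on curves that we need.

\section{Examples and first properties}\label{examples}

Take a multiset meeting every line in $m$ mod $p$ points, in which a point $N$ has multiplicity $m-t$ mod $p$ and all other points are simple. Deleting $N$ leaves an arc of type $(0,m,t)_p$ with nucleus $N$, see \cite[Example 3.5]{CsW}. We now list arcs without a nucleus. The sets in the first example are well-known semiovals, cf.\ \cite{Kiss}.

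\begin{example}\label{ex2}
The following sets are of type $(0,2,1)_p$ and have no nucleus.
\begin{enumerate}[\rm(1)]
\item For odd $p$, an irreducible conic.
\item For $p=3$, the $2q-2$ points $(0,1,a)$ and $(a,0,1)$, where $a\in\F_q^*$.
\item For $p=5$, the $3(q-1)/2$ points $(0,1,a)$, $(a,0,1)$ and $(1,a,0)$, where $-a$ is a non-square.
\end{enumerate}
\end{example}

In (2) and (3) each point $P$ of the set lies on a side of the fundamental triangle. This side contains $q-1\equiv2\pmod3$, respectively $(q-1)/2\equiv 2\pmod 5$, points of the set, and the line joining $P$ to the opposite vertex is a tangent. The other $q-1$ lines through $P$ are $2$-secants. This is clear in (2). In (3) it holds because $(0,1,a)$, $(b,0,1)$, $(1,c,0)$ are collinear exactly when $(-a)(-b)(-c)=1$. Two different vertices lie on at least two tangents each, so the tangents are not concurrent.

\begin{proposition}\label{ex1}
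If $q\geq16$ is a power of $4$, then $\PG(2,q)$ contains a mod $2$ generalized KM-arc of type $(0,1,0)_2$ with $18$ points and no nucleus.
\end{proposition}

\begin{proof}
We work in the dual plane. Let $\cT$ consist of the cyclic shifts of the points $(0,1,\zeta)$, $\zeta^3=1$. This is a Hermitian curve of $\PG(2,4)$, so every line meets it in $0$, $1$ or $3$ points. Fix $\mu\in\F_q\setminus\F_4$ and put $C=xyz+\mu(x^3+y^3+z^3)$. Since $\mu^3\neq0,1$, the gradient $\nabla C=(yz+\mu x^2,\,xz+\mu y^2,\,xy+\mu z^2)$ vanishes at no point. For $T\in\cT$ let $C_T=T\cdot\nabla C$. If $T=(0,1,\zeta)$, then
\[C_T=(\zeta y+z)\bigl(x+\mu\zeta(\zeta y+z)\bigr),\qquad \nabla C(T)=(\zeta,\mu,\mu\zeta^2).\]
By symmetry, every $C_T$ is a pair of distinct lines through $T$, and $C_{T'}(T)\neq0$ for distinct $T,T'\in\cT$. So we have $18$ lines, and each point of $\cT$ is on exactly two of them. A point $Z\notin\cT$ is on at most one line of each pair. Hence the number of our lines through $Z$ is $|\{T\in\cT: T\cdot\nabla C(Z)=0\}|\in\{0,1,3\}$. Dualizing gives the required arc. Its renitent lines are the elements of $\cT$, and $\cT$ is not collinear.
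\end{proof}

These $18$ lines have $48$ triple points; arrangements with the same numbers are discussed in \cite{KST}.

\medskip

From now on $\cS$ is a mod $p$ generalized KM-arc of type $(0,m,t)_p$ in $\PG(2,q)$ with $t\neq m$. We put $k=|\cS|$ and $\kappa=t-m\in\F_p^*$, and we write $T_P$ for the renitent line through $P\in\cS$. The renitent lines partition $\cS$, and counting on the lines through a point of $\cS$ gives $k\equiv t\pmod p$.

\begin{lemma}\label{size}
If $m\neq1$, then $k\geq q+1$. If $p$ is odd and $m\notin\{1,2\}$, or if $\cS$ has no $0$-secants, then $k\geq2q-1$.
\end{lemma}

\begin{proof}
A proper $m_p$-secant has at least two points of $\cS$ if $m\neq1$, and at least three if $p$ is odd and $m\notin\{1,2\}$. This gives $k\geq q+1$ and $k\geq2q+1$, respectively.

Now suppose that there are no $0$-secants. There are at most $k$ renitent lines. If $m\neq1$, counting incidences of $\cS$ with the other lines gives $kq\geq2(q^2+q+1-k)$, so $k>2q-2$. If $m=1$, then each renitent line contains at least two points of $\cS$. A point outside $\cS$ lying on no renitent line would give $k\equiv m\pmod p$, which is false. So the renitent lines cover the plane, there are at least $q+1$ of them, and $k\geq2q+2$.
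\end{proof}

\section{The power sum polynomial}\label{powersum}

Let $K$ be the algebraic closure of $\F_q$. The word \emph{rational} will mean defined over $\F_q$. The lines of $\PG(2,q)$ are the rational points of the dual plane, which we consider over $K$, with coordinates $X=(X_1,X_2,X_3)$. A point $P$ of $\PG(2,q)$ gives a rational linear form $P(X)$. Its kernel $P^*$ is a $2$-dimensional subspace of $K^3$, that is, a line of the dual plane. If $X\in P^*$, then $X^{(q)}:=(X_1^q,X_2^q,X_3^q)\in P^*$. For $P\in\cS$ let $\tau_P$ be a non-zero rational linear form on $P^*$ vanishing at $T_P$.

The \emph{power sum polynomial} of $\cS$ is
\[G(X):=\sum_{P\in\cS}P(X)^{q-1}.\]
For a line $\ell$ of $\PG(2,q)$ we have $G(\ell)=k-|\ell\cap\cS|$, so
\begin{equation}\label{values}
G(\ell)=\begin{cases}
0&\text{if $\ell$ is renitent,}\\
\kappa&\text{if $\ell$ is a proper $m_p$-secant,}\\
t&\text{if $\ell$ is a $0$-secant.}
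\end{cases}
\end{equation}

\begin{lemma}\label{restrict}
For each $P\in\cS$ we have $G=\kappa\tau_P^{q-1}$ on $P^*$.
\end{lemma}

\begin{proof}
Both sides are binary forms of degree $q-1$, and by \eqref{values} they agree at the $q+1$ rational points of $P^*$.
\end{proof}

We say that a triple $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ of forms of equal degree \emph{vanishes along} $P^*$ if $\sigma(X)\cdot W=0$ for all $X,W\in P^*$.

\begin{lemma}\label{vanish}
Assume that $m\neq1$ or $k\geq2q-1$. If $\sigma$ has degree at most $q-2$ and vanishes along $P^*$ for every $P\in\cS$, then $\sigma=0$.
\end{lemma}

\begin{proof}
First let $m\neq1$. Each line $\ell\neq T_P$ through $P\in\cS$ contains a further point $Q\in\cS$. The vector $\sigma(\ell)$ is orthogonal to $P^*+Q^*=K^3$, hence it is zero. So each $\sigma_i$ has $q$ zeros on $P^*$ and is divisible by $P(X)$. As $k\geq q+1$, we get $\sigma=0$.

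Now let $k\geq2q-1$. The form $\sum X_i^q\sigma_i$ has degree at most $2q-2$ and vanishes on all $k$ lines $P^*$, so it is zero. Since $\deg\sigma_i<q$, its three summands have no monomial in common, and again $\sigma=0$.
\end{proof}

\begin{proposition}\label{power}
Assume that $m\neq1$ or $k\geq2q-1$. Then $G=\kappa L^s$, where $L$ is a form irreducible over $K$, of degree $\delta=(q-1)/s$. For $P\in\cS$ we have $L=c_P\tau_P^\delta$ on $P^*$, with $c_P\neq0$. If $\delta=1$, then $\cS$ has a nucleus.
\end{proposition}

\begin{proof}
By Lemma \ref{restrict}, every factor of $G$ restricts on $P^*$ to a non-zero multiple of a power of $\tau_P$. Suppose that $U$ and $V$ are non-proportional irreducible factors of $G$, of degrees $ga$ and $gb$ with $\gcd(a,b)=1$. We may assume $p\nmid b$. The triple $bV\nabla U-aU\nabla V$ has degree at most $q-2$ and vanishes along every $P^*$, so it is zero by Lemma \ref{vanish}. Hence $U$ divides its own partial derivatives, which therefore vanish. Then $U$ is a $p$-th power, a contradiction. This proves the first two statements.

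If $\delta=1$, then the renitent lines are collinear rational points of the dual plane, that is, they are concurrent.
\end{proof}

\section{The curve of a large arc without a nucleus}\label{curve}

Throughout this section we assume that $\cS$ has no nucleus and that
\begin{equation}\label{star}
k\geq2q-1,\qquad\text{or}\qquad p=2\text{ and }m=0.
\end{equation}
Then Lemma \ref{vanish} and Proposition \ref{power} apply, and $2\leq\delta\leq q-1$. Let $\cL$ be the curve $L=0$. By \eqref{values}, its rational points are the renitent lines and, if $t=0$, the $0$-secants. We write $I_Z$ for the intersection multiplicity at $Z$. For $P\in\cS$ we have $I_{T_P}(L,P)=\delta\geq2$. A smooth point has only one tangent, so
\begin{equation}\label{singular}
\text{a renitent line with at least two points of $\cS$ is a singular point of $\cL$.}
\end{equation}

\subsection{The equation of the curve}

Put $\partial_i=\partial/\partial X_i$ and consider the derivation
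\[\theta:=X_1^q\partial_1+X_2^q\partial_2+X_3^q\partial_3.\]
It is invariant under rational changes of coordinates, and $\theta P=P^q$ for every rational linear form $P$. For a form $U$, Euler's formula gives
\begin{equation}\label{theta}
(\theta U)(u,0,1)=(u^q-u)\frac{d}{du}U(u,0,1)+(\deg U)\,U(u,0,1).
\end{equation}

The next lemma shows that $\cL$ is Frobenius nonclassical, and that $L$ has the shape known from smooth nonreflexive curves \cite{Pardini}.

\begin{lemma}\label{frob}
We have $\delta\equiv1\pmod p$ and $\theta L=L^{s+1}$, and each $\partial_iL$ is a $p$-th power.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{pde}
\theta L=\delta L^{s+1}.
\end{equation}
On $P^*$, $P\in\cS$, we have $L=c_P\tau_P^\delta$ and $L^s=\tau_P^{q-1}$, so \eqref{pde} holds there. Its two sides have degree $\delta+q-1\leq2q-2$, so it holds identically if $k\geq2q-1$. If $p=2$, then $\theta G=\sum_P P^{2q-2}=G^2$. Since $\kappa=1$ and $s$, $\delta$ are odd, this also gives \eqref{pde}.

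Note that $\delta(s+1)\equiv\delta-1\pmod p$. Differentiating \eqref{pde} and using Euler's formula, we get
\[\sum_jX_j^q\,\partial_i\partial_jL=(\delta-1)L^s\partial_iL,\qquad \sum_jX_j\,\partial_i\partial_jL=(\delta-1)\partial_iL.\]
Therefore the symmetric matrix $M$ with entries
\[M_{ij}=\delta L\,\partial_i\partial_jL-(\delta-1)\,\partial_iL\,\partial_jL\]
satisfies $MX=MX^{(q)}=0$. Hence $M_{ij}=\lambda\Omega_i\Omega_j$, where $\Omega=X\times X^{(q)}$ and $\lambda$ is a quotient of polynomials. The $\Omega_i$ have only finitely many common zeros in the plane, so they have no common factor, and $\lambda$ is a polynomial. As $\deg M_{ij}=2\delta-2<2(q+1)$, we get $M=0$.

In particular $L$ divides $(\delta-1)(\partial_iL)^2$ for each $i$. Some $\partial_iL$ is non-zero, because $L$ is irreducible, so $\delta\equiv1\pmod p$. Now $M=0$ says that all second partial derivatives of $L$ vanish, and the lemma follows.
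\end{proof}

Let $r$ be the largest power of $p$ for which all $\partial_iL$ are $r$-th powers, and write
\[\partial_iL=A_i^r,\qquad d=\deg A_i,\qquad \delta=rd+1.\]
Here $d\geq1$ and $p\leq r<q$. By Euler's formula $L=\sum X_iA_i^r$, so $A_1,A_2,A_3$ have no common factor. Moreover $L^{s+1}=\sum X_i^qA_i^r$ is an $r$-th power, so $r\mid s+1$. Hence
\begin{equation}\label{range}
r+1\leq\delta\leq\frac{q-1}{r-1}.
\end{equation}

Under a rational change of coordinates $A=(A_1,A_2,A_3)$ undergoes a constant invertible linear transformation, and $r$ does not change. We call rational coordinates \emph{adapted} to $P\in\cS$ if $P(X)=X_2$ and $T_P=(1,0,0)$. In such coordinates $L(X_1,0,X_3)=cX_3^\delta$ with $c^s=1$, and hence
\begin{equation}\label{adapted}
A(u,0,1)=\bigl(0,\,h_P(u),\,c^{1/r}\bigr)
\end{equation}
for a polynomial $h_P$ of degree at most $d$.

\begin{lemma}\label{separable}
There is a point $P\in\cS$ with $h_P'\neq0$.
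\end{lemma}

\begin{proof}
Suppose not. By \eqref{adapted} and Euler's formula, the triples $A_i\nabla A_j-A_j\nabla A_i$ then vanish along $P^*$ for every $P\in\cS$. Their degree is $2d-1\leq q-2$, so they are zero by Lemma \ref{vanish}. Since the $A_j$ have no common factor, each $A_i$ divides its own partial derivatives. So each $A_i$ is a $p$-th power, contrary to the choice of $r$.
\end{proof}

\subsection{Counting points on the curve}

A smooth Frobenius nonclassical plane curve of degree $\delta$ has exactly $\delta(q+2-\delta)$ rational points \cite{HV}; for singular curves see \cite{BH}. We need a bound in which only the smooth points are counted, and we prove it directly.

\begin{lemma}\label{smooth}
The curve $\cL$ has at least $\delta(q+2-\delta)$ smooth rational points.
\end{lemma}

\begin{proof}
A proper $m_p$-secant is a rational point $O$ outside $\cL$. Choose rational coordinates with $O=(1,0,0)$. Then $\partial_1L(O)=L(O)\neq0$, so $\partial_1L$ is non-zero and coprime to $L$. Let $Z$ range over the points of $\cL$ on the $q+1$ rational lines through $O$, and let $i_Z$ be the intersection multiplicity of $\cL$ and $OZ$ at $Z$. Thus $\sum i_Z=\delta(q+1)$. We claim that $I_Z(L,\partial_1L)\geq i_Z-1$ always, and that $I_Z(L,\partial_1L)\geq i_Z$ unless $Z$ is a smooth rational point. Since $\sum I_Z(L,\partial_1L)\leq\delta(\delta-1)$, the claim implies the lemma.

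After a rational change of $X_2,X_3$ we may assume $Z=(z,0,1)$. Put $\varphi(u)=L(u,0,1)$, and let $\cO$ be the local ring of the plane at $Z$, with maximal ideal $\fm$. Then
\[I_Z(L,\partial_1L)=\dim\cO/(L,\partial_1L)\geq\dim\cO/(L,\partial_1L,X_2)=\min\{i_Z,\,\mathrm{ord}_z\varphi'\}\geq i_Z-1.\]
By \eqref{theta} and Lemma \ref{frob}, $(u^q-u)\varphi'=\varphi^{s+1}-\varphi$. So if $z\notin\F_q$, then $\mathrm{ord}_z\varphi'=i_Z$. If $Z$ is singular, then both $L$ and $\partial_1L=A_1^r$ lie in $\fm^2$. Then $X_2\notin(L,\partial_1L)$, and the first inequality is strict. This proves the claim.
\end{proof}

\begin{proposition}\label{caseA}
The arc $\cS$ has a $0$-secant, and $t=0$.
\end{proposition}

\begin{proof}
Suppose not. Then every rational point of $\cL$ is a renitent line. By Lemma \ref{smooth} and \eqref{singular}, at least $\delta(q+2-\delta)>0$ renitent lines contain a single point of $\cS$. In particular $t=1$, and hence $m\neq1$.

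Take $P$ as in Lemma \ref{separable}, use coordinates adapted to $P$, and put $h=h_P$. The $m_p$-secants through $P$ are the lines $\ell_a=(a,0,1)$, $a\in\F_q$. Let $j_a=|\ell_a\cap\cS|$, and let $e_a$ be the multiplicity of $a$ as a root of $h(u)-h(a)$.

Fix $a$ and consider the linear form
\[H(X)=c^{-1}\nabla L(\ell_a)\cdot X=c^{-1}h(a)^rX_2+X_3.\]
If $Q\in\ell_a\cap\cS$, then $L=c\,(\tau_Q/\tau_Q(\ell_a))^\delta$ on $Q^*$. Differentiating at $\ell_a$ gives $H=\tau_Q/\tau_Q(\ell_a)$ on $Q^*$. So $L-cH^\delta$ is divisible by the product of the $j_a$ forms $Q(X)$. One of these forms is $X_2$, and the others vanish at $\ell_a$. Applying $\partial_2$ and substituting $(u,0,1)$, we find that
\[(u-a)^{j_a-1}\ \text{ divides }\ h(u)^r-h(a)^r.\]
Thus $j_a-1\leq re_a$. Equality is impossible, since $j_a\equiv m\not\equiv1\pmod p$. Also $\sum_a(e_a-1)\leq\deg h'\leq d-1$, because $h'\neq0$. Hence
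\[|\cS\setminus T_P|=\sum_{a\in\F_q}(j_a-1)\leq\sum_{a\in\F_q}(re_a-1)\leq(r-1)q+r(d-1)=(r-1)q+\delta-r-1.\]
There are at most $|\cS\setminus T_P|+1$ renitent lines. Comparing this with the lower bound $\delta(q+2-\delta)$, we get
\begin{equation}\label{clash}
\delta(q+1-\delta)\leq(r-1)q-r.
\end{equation}
If $r=2$, then \eqref{clash} fails, as its left-hand side is at least $2(q-1)$. If $r\geq3$, then $r+1\leq\delta\leq(q-1)/2$ by \eqref{range}, so the left-hand side is at least $(r+1)(q-r)$. Then \eqref{clash} gives $2q\leq r^2$, whereas \eqref{range} gives $q\geq r^2$.
\end{proof}

\begin{proposition}\label{caseB}
We have $k\leq(r+1)\delta-3r$.
\end{proposition}

\begin{proof}
Define
\[B_i:=\theta A_i-dL^sA_i,\qquad Y:=X_1B_1^r+X_2B_2^r+X_3B_3^r.\]
The form $Y$ has degree $\delta+r(q-1)$ and does not depend on the choice of rational coordinates. In coordinates adapted to $P\in\cS$ we have $L^s(u,0,1)=1$. So \eqref{theta} and \eqref{adapted} give
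\[(B_1,B_2,B_3)(u,0,1)=\bigl(0,\,(u^q-u)h_P'(u),\,0\bigr).\]
It follows that $Y$ vanishes on $P^*$. Hence $Y$ is divisible by $\prod_{P\in\cS}P(X)$.

Next we show that $L\nmid Y$. Take $P$ as in Lemma \ref{separable}. Then
\[\partial_2Y(u,0,1)=B_2(u,0,1)^r=\bigl((u^q-u)h_P'(u)\bigr)^r\]
has degree at least $rq$. If $L$ divided $Y$, we could write $Y=X_2LR$ with $\deg R=r(q-1)-1$. Then $\partial_2Y(u,0,1)=cR(u,0,1)$ would have degree less than $rq$, a contradiction.

We now apply B\'ezout's theorem to $L$ and $Y$. For a renitent line $T$,
\[I_T(L,Y)\geq\sum_{P\in T\cap\cS}I_T(L,P)=\delta\,|T\cap\cS|,\]
so the renitent lines contribute at least $k\delta$ in total. Since $t=0$ by Proposition \ref{caseA}, they are all singular points of $\cL$, see \eqref{singular}.

Let $Z$ be a smooth rational point of $\cL$. In a rational affine chart containing $Z$, the polynomials $D_i=\theta A_i-dA_i$ vanish at $Z$ by Euler's formula. Modulo $L$ we have
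\[Y\equiv\sum X_i(D_i+dA_i)^r=\sum X_iD_i^r+d^rL\equiv\sum X_iD_i^r,\]
and hence $I_Z(L,Y)\geq r$. Together with Lemma \ref{smooth} this yields
\[k\delta+r\delta(q+2-\delta)\leq\delta\bigl(\delta+r(q-1)\bigr),\]
which is the assertion.
\end{proof}

\section{Characterization of the arcs}

\begin{theorem}\label{main}
Let $\cS$ be a mod $p$ generalized KM-arc of type $(0,m,t)_p$ in $\PG(2,q)$, $t\neq m$. If $\cS$ has no nucleus, then it has a $0$-secant and one of the following holds:
\begin{enumerate}[\rm(1)]
\item $p$ is odd, $m\in\{1,2\}$ and $|\cS|\leq 2q-2$,
\item $p=2$, $m=1$ and $|\cS|\leq\max\{2q-2,\,3q-9\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If \eqref{star} fails, then $k\leq2q-2$, and $m=1$ in case $p=2$. Lemma \ref{size} gives the remaining assertions.

Assume that \eqref{star} holds. By Proposition \ref{caseA} there is a $0$-secant and $t=0$. Thus $m\neq0$, and \eqref{star} gives $k\geq2q-1$. If $r\geq3$, then Proposition \ref{caseB} and \eqref{range} give
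\[k<\frac{r+1}{r-1}\,(q-1)\leq2q-2,\]
a contradiction. So $r=2$, which forces $p=2$ and $m=1$. Now Proposition \ref{caseB} gives $k\leq3\delta-6\leq3q-9$.
\end{proof}

\begin{lemma}\label{complete}
If $\cS$ has a nucleus $N$ and $k\geq q+1$, then $N\notin\cS$, all lines through $N$ are $t_p$-secants, and all other lines are $m_p$-secants.
\end{lemma}

\begin{proof}
The set $\cS$ is not a line, since $t\neq m$. So there are at least two renitent lines, and $N\notin\cS$. For $P\in\cS$, the restriction of $N(X)$ to $P^*$ is a non-zero rational multiple of $\tau_P$. By Lemma \ref{restrict}, the form $G-\kappa N^{q-1}$ vanishes on $k>q-1$ lines, so it is zero. Evaluating at a line $\ell$ gives $|\ell\cap\cS|\equiv t-\kappa N(\ell)^{q-1}\pmod p$.
\end{proof}

\begin{theorem}\label{describe}
Let $\cS$ be a mod $p$ generalized KM-arc of type $(0,m,t)_p$ in $\PG(2,q)$, $t\neq m$. Assume that $m\notin\{1,2\}$, or that $\cS$ has no $0$-secants, or that $|\cS|$ exceeds the relevant bound of Theorem \ref{main}. Then there is a point $N\notin\cS$ such that $\cS$, together with $N$ taken with multiplicity $m-t$ mod $p$, meets every line in $m$ mod $p$ points.
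\end{theorem}

\begin{proof}
By Theorem \ref{main} there is a nucleus, and in each case $k\geq q+1$ by Lemma \ref{size} or by assumption. Apply Lemma \ref{complete}.
\end{proof}

So for $m\notin\{1,2\}$ the construction at the beginning of Section \ref{examples} gives all arcs. In particular, if $m\notin\{0,1,2\}$ and $t\neq0$, then $0$-secants never occur.

\begin{corollary}
For odd $p$ and $t\neq2$, a mod $p$ generalized KM-arc of type $(0,2,t)_p$ in $\PG(2,q)$ has a nucleus if and only if it has at least $2q-1$ points. In that case it has at least $2q$ points.
\end{corollary}

\begin{proof}
Sufficiency is part of Theorem \ref{main}. If $N$ is a nucleus, then by Lemmas \ref{size} and \ref{complete} each of the $q^2$ lines missing $N$ contains at least two points of $\cS$. Hence $kq\geq2q^2$.
\end{proof}

A \emph{semioval} is a non-empty point set with exactly one tangent at each of its points. G\'acs \cite{Gacs} proved that a semioval of $\PG(2,q)$ whose other secants all have the same size is an oval or a unital. Apart from the residue $1$, which unitals have, and from small sets of residue $2$, it is enough that these sizes are congruent.

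\begin{corollary}
Let $\cS$ be a semioval of $\PG(2,q)$ such that every line containing at least two of its points contains $m$ mod $p$ of them, where $m\not\equiv1\pmod p$. Then either $\cS$ is an oval, or $p$ is odd, $m\equiv2\pmod p$ and $|\cS|\leq2q-2$.
\end{corollary}

\begin{proof}
The set $\cS$ is an arc of type $(0,m,1)_p$. If the second alternative fails, then by Theorem \ref{main} and Lemma \ref{complete} its tangents are exactly the $q+1$ lines through a point. So $|\cS|=q+1$. Each point of $\cS$ is joined to the other $q$ points by $q$ different lines, so $\cS$ is an oval.
\end{proof}

Example \ref{ex2} and Proposition \ref{ex1} show that conics are not the only arcs without a nucleus, and we have not classified the small arcs with $m\in\{1,2\}$. We do not know whether Example \ref{ex2} lists all arcs without a nucleus for $m=2$, whether such arcs exist for $m=1$ and odd $p$, or whether the bound in Theorem \ref{main}\,(2) can be lowered to $2q-2$.

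\end{document}
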